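\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{Division Theorems with Optimal Singular Value Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{description}
\item[Abstract.] We prove an $L^2$ division theorem for exact sequences of holomorphic vector bundles of any length. Its shortest case contains the theorems of Skoda--Demailly and of Ji. Applied to the Buchsbaum--Rim complex, it gives a division theorem for a homomorphism of any generic rank $\rho$, with singular values $\sigma_1\ge\dots\ge\sigma_\rho$, in which Skoda's critical weight $(\sigma_1\cdots\sigma_\rho)^{-2q}$ is replaced by $(\sigma_1\cdots\sigma_{\rho-1})^{-2}\sigma_\rho^{-2q}$. We then determine all monomial weights in the singular values that guarantee solvability.
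\item[Mathematics Subject Classification (2020):] 32W05, 32L10, 13B22, 13D02.
\end{description}

\begin{center}\textbf{Introduction}\end{center}

Let $\Phi:E\to E'$ be a homomorphism of Hermitian holomorphic vector bundles on an $n$-dimensional complex manifold. A holomorphic section $f$ of $E'$ can lie in the image of $\Phi$ at almost every point without being the image of a holomorphic section. A division theorem excludes this by an integrability condition on $f$, and its strength depends on how small the weight in that condition is.

Write $r$ for the rank of $E$, $\rho$ for the generic rank of $\Phi$, and $\sigma_1\ge\dots\ge\sigma_\rho>0$ for the singular values of $\Phi$ at a point of rank $\rho$. Let $\Phi^+:\im\Phi\to(\Ker\Phi)^\perp$ be the pointwise inverse. In Hilbert--Schmidt norms,
\[
|\Phi|^2=\sum\sigma_a^2,\qquad \Delta:=|\wedge^\rho\Phi|^2=\prod\sigma_a^2,\qquad
|\Phi^+|^2=\sum\sigma_a^{-2}=|\wedge^{\rho-1}\Phi|^2/\Delta .
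\]
For a generically surjective matrix on a pseudoconvex domain $\Omega\subseteq\C^n$, Skoda's theorem (\cite{S72,S78,D82}) provides a holomorphic solution of $\Phi h=f$ with
\begin{equation}\label{skoda}
\int_\Omega|h|^2\Delta^{-q-\eps}e^{-\psi}dV\le\Big(1+\frac q\eps\Big)\int_\Omega|\Phi^+f|^2\Delta^{-q-\eps}e^{-\psi}dV
\end{equation}
whenever the right side is finite. Here $q=\min\{n,r-\rho\}$, $\eps>0$, and $\psi$ is plurisubharmonic. Later work has refined the factor $\Delta^{-\eps}$, found sharp constants and admitted more singular metrics (\cite{V08,T25,T26,Je26}). As far as we know, the power $q$ of the determinant has not been improved. It appears in \cite[Theorem A]{T25} and \cite[Theorem 1.5]{LMNZ26}. Its local counterpart is Andersson's criterion $|\Phi^+f|\le C(\sigma_1\cdots\sigma_\rho)^{q_0}$, where $q_0=\min\{n-1,r-\rho\}$ (\cite[Theorem 1.4]{A06a}).

Ji \cite[Theorem 4.2]{J11a} treated generically exact complexes $E\to E'\to E''$; see also \cite{J11b}. His weight involves an eigenvalue $\mathcal E\le\sigma_\rho^2$ and no determinant. In return, the curvature of an auxiliary line bundle must dominate a multiple of $|\Phi|^2\mathcal E^{-1}\ddb\log|\Phi|^2$, and this coefficient is unbounded where $\sigma_\rho/\sigma_1\to0$.

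In section 4 we prove a division theorem for exact sequences of any length (theorem \ref{general}). Its shortest case gives (\ref{skoda}), and gives Ji's theorem with a smaller weight. In section 5 we deduce our main result (theorem \ref{main}). It concerns $(n,k)$-forms on weakly pseudoconvex K\"ahler manifolds and an arbitrary homomorphism, and the coefficient $|\Phi|^2\mathcal E^{-1}$ no longer occurs in its curvature condition.

On a pseudoconvex domain the result is the following (corollary \ref{domain}). \emph{Let $\Phi$ be any holomorphic matrix with $r$ columns and generic rank $\rho$, $1\le\rho<r$, and let $f$ be holomorphic and lie in $\im\Phi$ almost everywhere. Then $\Phi h=f$ has a holomorphic solution with}
\begin{equation}\label{intro}
\int_\Omega\frac{|h|^2}{|\Phi|^{2(q-1)}\Delta^{1+\eps}}\,e^{-\psi}dV\le
C(q,\eps)\int_\Omega|\Phi^+f|^2\,\frac{|\wedge^{\rho-1}\Phi|^{2(q-1)}}{\Delta^{q+\eps}}\,e^{-\psi}dV
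\end{equation}
\emph{whenever the right side is finite, where $C(q,\eps)=\sum_{j=0}^q\frac{q!}{(q-j)!}\eps^{-j}$.}

Thus Skoda's weight for $f$ is multiplied by the factor $|\wedge^{\rho-1}\Phi|^{2(q-1)}$, which is formed from the submaximal minors. The weight for $h$ decreases too, as it must, since $|h|\ge|\Phi^+f|$. For $\rho=1$ or $q=1$, theorem \ref{main} returns (\ref{skoda}) with the constant $1+q/\eps$. In the other cases we do not claim that the constant is the best one.

Section 6 settles the question of the best exponents (theorem \ref{optimal}). \emph{For $n\ge2$, local integrability of $|\Phi^+f|^2\prod\sigma_j^{-2a_j}$ guarantees the solvability of $\Phi h=f$ if and only if}
\[
a_j+\dots+a_\rho\ge\rho-j+q_0\qquad(1\le j\le\rho).
\]
So the optimal exponents are $(1,\dots,1,q_0)$, whereas the earlier criteria correspond to $(q_0,\dots,q_0)$. For example, suppose that $r\ge\rho+n-1$ and that all $\sigma_j$ are comparable to $|z|$ near $0\in\C^n$. The earlier exponents ask $f$ to vanish to order $(n-1)(\rho-1)+1$. The new ones ask for order $\rho$, which cannot be lowered.

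The proofs of (\ref{skoda}) in \cite{S78,D82} solve one $\db$-equation in $\Ker\Phi$, and $\Delta^{-q}$ compensates for the curvature of that bundle. We resolve $\Ker\Phi$ and solve one equation in each term of the resolution. This scheme is due to H\"ormander \cite{H67}; see also \cite{KT71,AW07}. The use of the Buchsbaum--Rim complex, and the explicit forms in lemma \ref{forms}, come from Andersson's work on residue currents \cite{A06a,A06b}. What we add is a choice of metrics on the complex, and of norms on forms, for which the scheme yields the optimal exponents. The norm at each step is built from the product of the curvature bounds of the preceding terms. The required $\db$-estimate rests on Timorin's mixed Hodge--Riemann relations \cite{Ti98}. Related $L^2$ arguments appear in \cite{BeS02,DN06,W18}.

\section{The Second Fundamental Form of the Kernel}

Throughout, $(M,\omega)$ is a connected K\"ahler manifold of dimension $n$, $E$ and $E'$ are holomorphic vector bundles on $M$, $L$ is a holomorphic line bundle, and $\Phi:E\to E'$ is holomorphic of generic rank $\rho\ge1$. The Hermitian metrics are smooth outside a proper analytic subset $Z$, and are locally bounded below on $M$ by smooth metrics. We always assume that
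\begin{center}\emph{$M$ or $M\setminus Z$ is weakly pseudoconvex.}\end{center}
Fix a proper analytic subset $Y$ containing $Z$ and the points where $\rank\Phi<\rho$, and put $X=M\setminus Y$. Curvature conditions and integrals refer to $X$.

Let $\Theta(G)$ denote $i$ times the Chern curvature of $G$. We identify real $(1,1)$-forms with Hermitian forms on $T^{1,0}X$, and write $\theta(\xi)=\theta(\xi,\xi)$. For a Hermitian $(1,1)$-form $R$ with values in $\mathrm{End}\,G$, the notation $R\ge_m0$ means
\[
\sum_{\mu,\nu=1}^m\langle R(\xi_\mu,\xi_\nu)t_\mu,t_\nu\rangle\ge0\qquad\text{for all }\xi_\mu\in T^{1,0}_xX,\ t_\mu\in G_x .
\]
Scalar forms are understood to be tensored with the identity. The condition $\Theta(G)\ge_m0$ passes to tensor products and exterior powers, and it does not depend on $m$ once $m\ge\rank G$. To a $(1,0)$-form $\beta$ with values in $\mathrm{Hom}(G,G')$ we attach $R_\beta(\xi,\xi')=\beta(\xi')^*\beta(\xi)$. For $R=R_\beta$ the sum above equals $|\sum\beta(\xi_\mu)t_\mu|^2$.

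On $X$ let $S=\Ker\Phi$ and $I=\im\Phi$, with the metrics induced from $E$ and $E'$, and put $s=r-\rho$. Let $\beta$, with values in $\mathrm{Hom}(S,S^\perp)$, be the second fundamental form of $S$. We shall use the standard formulas
\begin{equation}\label{gauss}
\Theta(S)=\Theta(E)|_S-R_\beta,\qquad(\nabla_\xi\Phi)|_S=-\Phi\beta(\xi),\qquad \mathrm{pr}_S\,\db u=-\beta^*\wedge u,
\end{equation}
the last one for $S^\perp$-valued forms $u$.

At a given point choose orthonormal bases $e_1,\dots,e_\rho$ of $S^\perp$ and $e'_1,\dots,e'_\rho$ of $I$ with $\Phi e_a=\sigma_ae'_a$. Write $\beta(\xi)=\sum\beta_a(\xi)\otimes e_a$ with $\beta_a(\xi)\in S^*$, and set
\[
\vartheta(\xi)=\sum_a|\beta_a(\xi)|^2,\qquad\kappa=|\Phi|^2|\Phi^+|^2\ge1 .
\]

\begin{lemma}\label{gamma}
Suppose $\Theta(E)\ge_10$ and $\Theta(E')\le_1\gamma$ for a real $(1,1)$-form $\gamma$. Then
\[
\gamma_1:=\gamma+\ddb\log|\Phi|^2\ge\kappa^{-1}\vartheta,\qquad\gamma_\rho:=\rho\gamma+\ddb\log\Delta\ge\vartheta .
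\]
\end{lemma}

\begin{proof}
A nonvanishing holomorphic section $t$ of a Hermitian bundle satisfies
\begin{equation}\label{log}
|t|^2\,(\ddb\log|t|^2)(\xi)=|(\nabla_\xi t)^\perp|^2-\langle\Theta(\xi,\xi)t,t\rangle,
\end{equation}
where $\perp$ denotes the component orthogonal to $t$. Take $t=\wedge^p\Phi$ with $p=1$ or $p=\rho$. The curvature of $\mathrm{Hom}(\wedge^pE,\wedge^pE')$ is $\le_1p\gamma$, and $t$ vanishes on $S\wedge(\wedge^{p-1}S^\perp)$. Hence $|t|^2\gamma_p(\xi)$ is at least the squared norm of the restriction of $\nabla_\xi t$ to that subspace.

For $p=1$, (\ref{gauss}) shows that this squared norm is $\sum\sigma_a^2|\beta_a(\xi)|^2\ge|\Phi^+|^{-2}\vartheta(\xi)$. For $p=\rho$, replace $e_a$ by $y\in S$ in $e_1\wedge\dots\wedge e_\rho$. Then $\nabla_\xi t$ maps the result to $-\beta_a(\xi)(y)\,t(e_1\wedge\dots\wedge e_\rho)$. So the squared norm is $\Delta\,\vartheta(\xi)$.
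\end{proof}

\section{Algebraic Preliminaries}

All statements in this section are pointwise. The first is a variant of Skoda's basic inequality.

\begin{lemma}\label{cs}
(i) Let $\eta$ be a $\mathrm{Hom}(G,G')$-valued $(1,0)$-form whose operator norm satisfies $\|\eta(\xi)\|^2\le\theta(\xi)$. Then $R_\eta\le_m\min\{m,\rank\theta\}\,\theta$.

(ii) For $1\le j\le s$, let $\hat\beta_a(\xi):\wedge^jS\otimes G\to\wedge^{j-1}S\otimes G$ be the contraction with $\beta_a(\xi)$. Then $R_{\hat\beta_a}\le_m\min\{m,s-j+1\}\,|\beta_a(\cdot)|^2$. In particular $R_\beta\le_m\min\{m,s\}\,\vartheta$.
\end{lemma}

\begin{proof}
(i) Rewrite $\sum\xi_\mu\otimes t_\mu$ using a $\theta$-orthogonal basis of the span of the $\xi_\mu$. At most $\min\{m,\rank\theta\}$ of the terms $\eta(\xi_\mu)t_\mu$ are then nonzero, and the Cauchy--Schwarz inequality applies.

(ii) The bound $m$ follows from (i). Let $\iota_1,\dots,\iota_s$ be the contractions with an orthonormal basis of $S^*$, and let $\beta_{al}$ be the components of $\beta_a$. Since $\sum\iota_l\iota_l^*=s-j+1$ on $\wedge^{j-1}S$, we have $|\sum\iota_ly_l|^2\le(s-j+1)\sum|y_l|^2$. Take $y_l=\sum_\mu\beta_{al}(\xi_\mu)t_\mu$. For the last assertion, take $j=1$ and sum over $a$.
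\end{proof}

We view $\Sym^dI^*$ as the space of homogeneous polynomials of degree $d$ on $I$. We give it the $L^2$ norm of the measure $dg=\pi^{-\rho}e^{-|x|^2}dx$, which is a constant multiple of the induced norm. In orthonormal coordinates, $\partial_a=\partial/\partial x_a$ is adjoint to multiplication by $x_a$. Euler's identity and duality give
\begin{equation}\label{fock}
\sum_a|\partial_aP|^2=d\,|P|^2\quad(\deg P=d),\qquad\Big|\sum_ax_aP_a\Big|^2\le d\sum_a|P_a|^2\quad(\deg P_a=d-1).
\end{equation}
The next lemma is known (\cite{DS80} for $d=1$, and \cite{Be09,LSY13}). We include its short proof.

\begin{lemma}\label{sym}
If $\Theta(E')\le_1\gamma$, then $\Theta(\Sym^dI^*\otimes\det I^*)\ge_m-(d+\rho)\gamma$ for all $d\ge0$ and all $m$.
\end{lemma}

\begin{proof}
As $I$ is a subbundle of $E'$, we have $R:=\Theta(I^*)+\gamma\ge_10$. An endomorphism $A$ of $I^*$, with $Ax_a=\sum_lA_{la}x_l$, acts on $\Sym^dI^*\otimes\det I^*$ as
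\[
\sum A_{la}(x_l\partial_a+\delta_{la})=\sum A_{la}\,\partial_a\circ x_l .
\]
Therefore $\langle AP,P'\rangle=\int\langle Ax^*,x^*\rangle P\overline{P'}\,dg$, where $x^*=\langle\cdot,x\rangle\in I^*$. With $\xi(x)=\sum P_\mu(x)\xi_\mu$ we get
\[
\sum\langle R(\xi_\mu,\xi_\nu)P_\mu,P_\nu\rangle=\int\langle R(\xi(x),\xi(x))x^*,x^*\rangle\,dg\ge0 .
\]
Finally, the identity of $I^*$ acts as $d+\rho$.
\end{proof}

Let $\{\cdot,\cdot\}$ be the sesquilinear pairing of $G$-valued forms given by the wedge product and the metric. For a $(p,0)$-form $\alpha$ put $[\alpha]=c_p\{\alpha,\alpha\}$, where $c_p=i^{p^2}$.

\begin{definition}
Let $T$ be a product of $l$ semipositive $(1,1)$-forms, and let $u$ be a $G$-valued $(n,l)$-form. Its \emph{mixed norm} is the nonnegative, possibly infinite, $(n,n)$-form
\[
|u|_T^2=\sup_\alpha\big(2\,\mathrm{Re}\,c_{n-l}\{u,\alpha\}-[\alpha]\wedge T\big),
\]
where $\alpha$ runs over the $G$-valued $(n-l,0)$-forms.
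\end{definition}

The following properties are immediate from the definition.
\begin{itemize}
\item For $T=\omega^l/l!$ we have $|u|^2_T=|u|^2dV_\omega$.
\item $|u|_T^2$ is additive over orthogonal decompositions of $G$. Hence $|Au|^2_T\le\|A\|^2|u|^2_T$ for a homomorphism $A$.
\item If the factors of $T_\eta$ decrease to those of $T$ as $\eta\to0$, then $|u|^2_{T_\eta}$ increases to $|u|^2_T$.
\item If all factors are positive, then $\alpha\mapsto\alpha\wedge T$ is bijective and $|\alpha\wedge T|_T^2=[\alpha]\wedge T$.
\end{itemize}

\begin{lemma}\label{mixed}
Let $T$ be a product of $l<n$ semipositive $(1,1)$-forms, and let $p=n-l-1$.

(i) If $R\ge_{n-l}0$, then $c_p\{R\wedge\alpha,\alpha\}\wedge T\ge0$ for every $(p,0)$-form $\alpha$.

(ii) If $R_\eta\le_{n-l}c\,\theta$ with $c>0$, then $|\eta^*\wedge w|^2_{T\wedge\theta}\le c\,|w|_T^2$ for every $(n,l)$-form $w$.
\end{lemma}

\begin{proof}
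(i) $T$ is a sum of terms, each equal to $\prod_{\mu>p+1}i\,dz_\mu\wedge d\bar z_\mu$ in suitable linear coordinates. For such a term, only the part of $\alpha$ of the form $\sum_{\mu\le p+1}(\partial_{z_\mu}\lrcorner\,dz_1\wedge\dots\wedge dz_{p+1})\otimes t_\mu$ contributes. The contribution is $\sum_{\mu,\nu\le p+1}\langle R(\partial_{z_\mu},\partial_{z_\nu})t_\mu,t_\nu\rangle$ times a positive volume form.

(ii) We have $\{\eta^*\wedge w,\alpha\}=\pm\{w,\eta\wedge\alpha\}$. By (i),
\[
[\eta\wedge\alpha]\wedge T=c_p\{R_\eta\wedge\alpha,\alpha\}\wedge T\le c\,[\alpha]\wedge T\wedge\theta .
\]
Each term of the supremum defining $|\eta^*\wedge w|^2_{T\wedge\theta}$ is thus at most
$2|\{w,\eta\wedge\alpha\}|-c^{-1}[\eta\wedge\alpha]\wedge T\le c|w|^2_T$.
\end{proof}

\section{The Main Estimate}

Let $\varsigma,\tau$ be positive smooth functions on $M$, and put
\[
\Theta_{\varsigma,\tau}(G)=\varsigma\,\Theta(G)-\ddb\varsigma-\tau^{-1}i\partial\varsigma\wedge\db\varsigma .
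\]
We also admit the \emph{untwisted case} $(\varsigma,\tau)=(1,0)$, with $\Theta_{1,0}=\Theta$.

We need the following case of Timorin's theorem \cite{Ti98}. \emph{Let $T$ be a product of $n-p-1$ positive $(1,1)$-forms on $\C^n$, and let $\hat\omega$ be one more. Then $Q(\zeta)=-c_{p+1}\,\zeta\wedge\bar\zeta\wedge T$ is positive definite on the $(p,1)$-forms $\zeta$ with $\zeta\wedge T\wedge\hat\omega=0$.}

\begin{lemma}\label{dbar}
Let $G$ be a Hermitian holomorphic bundle on $X$, and let $1\le l\le n$. Let $T=\omega_1\wedge\dots\wedge\omega_{l-1}$ be a product of smooth closed semipositive $(1,1)$-forms on $X$. Let $\theta\ge0$ be a measurable $(1,1)$-form with
\[
\Theta_{\varsigma,\tau}(G)\ge_{n-l+1}\theta .
\]
If $u\in L^2_{\rm loc}$ is a $\db$-closed $G$-valued $(n,l)$-form and $A:=\int|u|^2_{T\wedge\theta}<\infty$, then there is $v\in L^2_{\rm loc}$ with
\[
\db v=u,\qquad\int(\varsigma+\tau)^{-1}|v|^2_T\le A .
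\]
\end{lemma}

\begin{proof}
Step 1. Let $U$ be the intersection of $X$ with an open sublevel set of a smooth plurisubharmonic exhaustion of $M$ or of $M\setminus Z$. The sublevel set is relatively compact and complete K\"ahler. By \cite[Th\'eor\`eme 1.5]{D82}, such a set remains complete K\"ahler after an analytic subset of the ambient manifold is removed. So $U$ has a complete K\"ahler metric.

Since $U\Subset M$, taking the trace over $G$ in the hypothesis gives $\theta\le C(\mathrm{tr}\,\Theta(G)+C'\omega)$ on $U$, and this majorant is closed. Adding it and the $\omega_j$ to the complete metric, we obtain a complete K\"ahler metric $\hat\omega$ on $U$ with $\theta\le\hat\omega$ and $\omega_j\le\hat\omega$. For $\eta>0$ put $T_\eta=\bigwedge_j(\omega_j+\eta\hat\omega)$. Its factors lie between $\eta\hat\omega$ and $(1+\eta)\hat\omega$. Until step 4, integrals are taken over $U$.

Step 2. Let $p=n-l$, and let $\alpha$ be a smooth compactly supported $G$-valued $(p,0)$-form. The Chern curvature is $D'\db+\db D'$, the form $T_\eta$ is closed, and $c_{p+1}=(-1)^pi\,c_p$. Stokes' formula therefore gives the following identity, of the kind introduced in \cite{Siu82}:
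\[
\int c_p\{\Theta(G)\wedge\alpha,\alpha\}\wedge T_\eta=\int[D'\alpha]\wedge T_\eta+\int c_{p+1}\{\db\alpha,\db\alpha\}\wedge T_\eta .
\]
By Timorin's theorem for $T_\eta$, the form $Q(\zeta)+C|\zeta\wedge T_\eta\wedge\hat\omega|^2_{\hat\omega}dV_{\hat\omega}$ is positive definite for large $C$. One constant serves on all of $U$, because in $\hat\omega$-orthonormal frames the factors of $T_\eta$ range in a compact set of positive forms.

Put $w=\alpha\wedge T_\eta\wedge\hat\omega$, so that $\db w=\db\alpha\wedge T_\eta\wedge\hat\omega$. Applying the last remark to the components of $\db\alpha$ in an orthonormal frame of $G$, we find
\[
\int c_p\{\Theta(G)\wedge\alpha,\alpha\}\wedge T_\eta\le\int[D'\alpha]\wedge T_\eta+C\|\db w\|^2_{\hat\omega}.
\]
In the twisted case, use this inequality with the metric of $G$ multiplied by $\varsigma$. Then $\Theta(G)$ becomes $\Theta(G)-\ddb\log\varsigma$, and $D'$ becomes $D'+\partial\log\varsigma$. Moreover
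\[
\varsigma\,[D'\alpha+\partial\log\varsigma\wedge\alpha]\wedge T_\eta\le\Big((\varsigma+\tau)[D'\alpha]+(\varsigma^{-1}+\tau^{-1})\,i\partial\varsigma\wedge\db\varsigma\wedge[\alpha]\Big)\wedge T_\eta .
\]
Since $\varsigma$ is bounded on $U$, lemma \ref{mixed}(i) yields in both cases
\begin{equation}\label{apriori}
\int[\alpha]\wedge T_\eta\wedge\theta\le\int(\varsigma+\tau)[D'\alpha]\wedge T_\eta+C\|\db w\|_{\hat\omega}^2 .
\end{equation}

Step 3. Let $H_0$ and $H_1$ be the Hilbert spaces of $(n,l-1)$-forms and of $(n,l)$-forms with squared norms $\int|\cdot|^2_{T_\eta}$ and $\int|\cdot|^2_{T_\eta\wedge\hat\omega}$. These norms are pointwise uniformly equivalent to those of $\hat\omega$. We have $u\in H_1$ because $\theta\le\hat\omega$.

Each $w\in H_1$ is uniquely of the form $\alpha\wedge T_\eta\wedge\hat\omega$, and then $(u',w)_{H_1}=c_p\int\{u',\alpha\}$ for all $u'\in H_1$. Integration by parts shows that $\db^*w$ equals $D'\alpha\wedge T_\eta$ up to a constant of modulus one. So $|\db^*w|^2_{T_\eta}=[D'\alpha]\wedge T_\eta$.

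The symbols of $\db$ and $\db^*$ are bounded with respect to the complete metric $\hat\omega$. By the usual cut-off argument and Friedrichs' lemma, test forms are dense in $\mathrm{Dom}\,\db\cap\mathrm{Dom}\,\db^*$ for the graph norm. By Fatou's lemma, (\ref{apriori}) extends to this space. For $w\in\Ker\db\cap\mathrm{Dom}\,\db^*$ we obtain
\[
|(u,w)_{H_1}|^2\le\int|u|^2_{T_\eta\wedge\theta}\int[\alpha]\wedge T_\eta\wedge\theta\le A\int(\varsigma+\tau)|\db^*w|^2_{T_\eta}.
\]
An element of $(\Ker\db)^\perp$ is orthogonal to $u$ and is annihilated by $\db^*$. Hence the inequality between the outer terms holds on all of $\mathrm{Dom}\,\db^*$. The Hahn--Banach theorem gives $v_\eta$ with $\db v_\eta=u$ and $\int(\varsigma+\tau)^{-1}|v_\eta|^2_{T_\eta}\le A$.

Step 4. For $\eta\le\eta'$, the last bound also holds with $T_{\eta'}$ in place of $T_\eta$. Take a weak $L^2_{\rm loc}$ limit as $\eta\to0$, and then let $\eta'\to0$. By monotone convergence we get a solution on $U$ with the stated estimate.

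Now let $U$ exhaust $X$. On a compact set $K\subset X$ we have $|v|_T^2\ge c_K|v|^2dV_\omega$ with $c_K>0$, so a subsequence of the solutions converges weakly in $L^2_{\rm loc}(X)$. The functional $\int_K(\varsigma+\tau)^{-1}|v|_T^2$ is an increasing limit of continuous nonnegative quadratic forms on $L^2(K)$. It is therefore weakly lower semicontinuous, and the limit satisfies the estimate.
\end{proof}

\section{A Division Theorem for Exact Sequences of Any Length}

Fix $0\le k\le n-1$. From now on, $f$ is a $\db$-closed $(n,k)$-form with $L^2_{\rm loc}$ coefficients and values in $L\otimes E'$, which lies in $L\otimes\im\Phi$ almost everywhere. A \emph{solution} is a $\db$-closed $(n,k)$-form $h$ on $M$, with $L^2_{\rm loc}$ coefficients and values in $L\otimes E$, such that $\Phi h=f$. For $k=0$ these forms are holomorphic. Every estimate below is asserted under the assumption that its right side is finite.

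Consider an exact sequence of Hermitian holomorphic bundles on $X$,
\begin{equation}\label{complex}
E_{N+1}\xrightarrow{\Phi_{N+1}}E_N\longrightarrow\cdots\longrightarrow E_2\xrightarrow{\Phi_2}E_1=E\xrightarrow{\Phi_1=\Phi}I\longrightarrow0 .
\end{equation}
We assume that $1\le N\le n-k$, and that either $N=n-k$ or $\Phi_{N+1}$ is injective. Define
\[
u_0=\Phi^+f,\qquad u_j=\Phi_{j+1}^+\db u_{j-1}\quad(1\le j\le N).
\]
This makes sense because, inductively, $\Phi_j\db u_{j-1}=0$. By (\ref{gauss}), applied to each $\Phi_j$, the form $u_j$ is the image of $f$ under a smooth bundle map. So $u_j\in L^2_{\rm loc}(X)$.

\begin{theorem}\label{general}
Let $\theta_1,\dots,\theta_N$ be semipositive $(1,1)$-forms on $X$, with $\theta_N$ measurable and the others smooth and closed. Assume that

1. $\Phi_2,\dots,\Phi_{N+1}$ have operator norm at most $1$;

2. $\Theta_{\varsigma,\tau}(L\otimes E_2)\ge_{n-k}\theta_1$;

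3. $\Theta(L\otimes E_{j+1})\ge_{n-k-j+1}\theta_j$ for $2\le j\le N$.

\noindent Put $T_j=\frac{\omega^k}{k!}\wedge\theta_1\wedge\dots\wedge\theta_j$. Then there is a solution $h$ with
\[
\int\frac{|h|^2}{\varsigma+\tau}\,dV_\omega\le\int\frac{|\Phi^+f|^2}{\varsigma+\tau}\,dV_\omega+\sum_{j=1}^N\int|u_j|^2_{T_j}.
\]
\end{theorem}

\begin{proof}
For $j=N,\dots,1$ we construct $\db$-closed $(n,k+j)$-forms $w_j$, with values in $L\otimes E_{j+1}$, such that
\[
\Phi_{j+1}w_j=\db u_{j-1},\qquad\int|w_j|^2_{T_j}\le\sum_{l\ge j}\int|u_l|^2_{T_l}.
\]
Take $w_N=u_N$. It is closed, either for degree reasons or because $\Phi_{N+1}$ is injective.

Given $w_j$, solve $\db v_j=w_j$ by lemma \ref{dbar} with $T=T_{j-1}$ and $\theta=\theta_j$, using the untwisted case when $j\ge2$. Put
\[
w_{j-1}=u_{j-1}-\Phi_{j+1}v_j .
\]
Then $\db w_{j-1}=0$ and $\Phi_jw_{j-1}=\Phi_ju_{j-1}$. The two terms take values in $(\Ker\Phi_j)^\perp$ and $\Ker\Phi_j$ respectively. By condition 1,
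\[
|w_{j-1}|^2_{T_{j-1}}\le|u_{j-1}|^2_{T_{j-1}}+|v_j|^2_{T_{j-1}} .
\]
For $j\ge2$, integrating this continues the induction. For $j=1$, divide by $\varsigma+\tau$ before integrating. We find that $h=w_0$ satisfies the equations on $X$ and the estimate.

The metrics of $E$ and $L$ are locally bounded below, so $h\in L^2_{\rm loc}(M)$. For $L^2_{\rm loc}$ forms, the equation $\db h=0$ extends across the analytic set $Y$ (\cite[Lemme 6.9]{D82}).
\end{proof}

\begin{corollary}\label{short}
Suppose that $\Theta(E)\ge_{n-k}0$, $R_\beta\le_{n-k}\theta$ and $\Theta_{\varsigma,\tau}(L)\ge(\varsigma+\lambda)\theta$, where the form $\theta$ and the function $\lambda\ge0$ are measurable. Then there is a solution with
\[
\int\frac{|h|^2}{\varsigma+\tau}\,dV_\omega\le\int\Big(\frac1{\varsigma+\tau}+\frac1\lambda\Big)|\Phi^+f|^2dV_\omega .
\]
\end{corollary}

\begin{proof}
Take $N=1$, $E_2=S$ and $\theta_1=\lambda\theta$. By (\ref{gauss}), condition 2 holds and $u_1=-\beta^*\wedge u_0$. Lemma \ref{mixed}(ii) gives $|u_1|^2_{T_1}\le\lambda^{-1}|u_0|^2dV_\omega$.
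\end{proof}

\begin{remarks}
(i) By lemma \ref{cs}(ii) one may take $\theta=\min\{n-k,s\}\,\vartheta$. In the untwisted case this is the theorem of Skoda and Demailly, with their proof.

(ii) The corollary contains \cite[Theorem 4.2]{J11a}, where the form degree is written $(n,k-1)$ and, as in Lemma 3.3 there, $\varphi=\log|\Phi|^2$. In that theorem, $B_\Phi\xi=(\nabla_\xi\Phi)^\perp$ has rank at most $q'$, and $0<\mathcal E\le\sigma_\rho^2$ outside an analytic set, which we include in $Y$. The hypotheses are
\[
\Theta(E)\ge_{n-k}0,\quad\langle\Theta(\xi,\xi)\Phi,\Phi\rangle\le0,\quad\Theta_{\varsigma,\tau}(L)\ge q'(\varsigma+\delta)\ddb\varphi,\quad\mathcal E(\varsigma+\delta)\ge|\Phi|^2\varsigma .
\]
By (\ref{gauss}), $\|\beta(\xi)\|^2\le\mathcal E^{-1}|B_\Phi\xi|^2$. By (\ref{log}), $|B_\Phi\xi|^2\le|\Phi|^2(\ddb\varphi)(\xi)$. Lemma \ref{cs}(i) therefore allows the choice
\[
\theta(\xi)=q'\mathcal E^{-1}|B_\Phi\xi|^2,\qquad\lambda=\mathcal E|\Phi|^{-2}(\varsigma+\delta)-\varsigma .
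\]
Our integrand is then at most
\[
\Big(\frac1\varsigma+\frac1\lambda\Big)\frac{|f|^2}{\mathcal E}=\frac{(\varsigma+\delta)\,|f|^2}{(\varsigma+\delta)\varsigma\mathcal E-|\Phi|^2\varsigma^2},
\]
which is the integrand in Ji's estimate.
\end{remarks}

\section{Applications to the Buchsbaum--Rim Complex}

In this section $r>\rho$ and $q=\min\{n-k,r-\rho\}$. On $X$ put
\[
E_{j+1}=\wedge^{\rho+j}E\otimes\Sym^{j-1}I^*\otimes\det I^*\qquad(j\ge1).
\]
Let $\Phi_2:E_2\to E$ be the contraction with $\wedge^\rho\Phi\in\wedge^\rho E^*\otimes\det I$. Given a frame of $I$, let $x_a$ be the corresponding coordinates and $\phi_a\in E^*$ the components of $\Phi$. Set
\[
\Phi_{j+1}=\sum_a(\phi_a\lrcorner)\otimes\partial_a\qquad(j\ge2).
\]
This does not depend on the frame. The result is the Buchsbaum--Rim complex of $E\to I$. It is exact because $E\to I$ is surjective (\cite[Theorem A2.10]{E95}). As $E_{s+2}=0$, it gives a sequence (\ref{complex}) with $N=q$.

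We equip $E_{j+1}$ with its natural squared norm, normalized as in (\ref{fock}), \emph{multiplied by}
\begin{equation}\label{metric}
(j-1)!\,|\Phi|^{2(j-1)}\Delta .
\end{equation}

\begin{lemma}\label{metrics}
The maps $\Phi_{j+1}$, $j\ge1$, have operator norm at most $1$. If $\Theta(E)\ge_{n-k}0$ and $\Theta(E')\le_1\gamma$, then
\[
\Theta(E_{j+1})\ge_{n-k}-\gamma_\rho-(j-1)\gamma_1 .
\]
\end{lemma}

\begin{proof}
We first use the natural norms and the bases of section 1. The map $\Phi_2$ is $\Delta^{1/2}$ times the contraction with $e_1^*\wedge\dots\wedge e_\rho^*$. For $j\ge2$, (\ref{fock}) gives
\[
|\Phi_{j+1}t|^2\le\Big(\sum\sigma_a|\partial_at|\Big)^2\le(j-1)|\Phi|^2|t|^2 .
\]
In view of (\ref{metric}), this proves the first assertion.

By lemma \ref{sym}, the curvature of the natural metric is $\ge_{n-k}-(\rho+j-1)\gamma$. The factor (\ref{metric}) adds $-\ddb\log\Delta-(j-1)\ddb\log|\Phi|^2$ to it.
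\end{proof}

The determinant enters (\ref{metric}) only once, whatever $j$ is. This is the source of the improvement over (\ref{skoda}).

\begin{lemma}\label{forms}
Suppose $\theta_j\ge\eps_j\vartheta$ with positive functions $\eps_j$, $1\le j\le q$. Then
\[
|u_1|^2_{T_1}\le\frac q{\eps_1}\,|u_0|^2_{T_0},\qquad|u_j|^2_{T_j}\le\kappa\,\frac{q-j+1}{\eps_j}\,|u_{j-1}|^2_{T_{j-1}}\quad(2\le j\le q).
\]
\end{lemma}

\begin{proof}
Step 1. We compute $u_j$, following \cite{A06a,A06b}. We let sections of $E$ anticommute with $1$-forms, which changes $\db$ and the $\Phi_j$ only by signs depending on the degrees.

Take a local holomorphic frame of $I$ and write $\Phi^+=\sum x_ag_a$, with $g_a\in S^\perp$. Since $\phi_l(g_a)=\delta_{la}$, the forms $\db g_a$ take values in $S$. So does $\db u_0$. Put
\[
\mathbf e=\wedge^\rho\Phi^+\in\wedge^\rho E\otimes\det I^*,\qquad b=\sum x_a\db g_a,\qquad y_j=b^{j-1}\wedge\db u_0 .
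\]
In the chosen frame, $\mathbf e=g_1\wedge\dots\wedge g_\rho$. The element $b$ is even, and $y_j$ is a $\db$-closed form with values in $L\otimes\wedge^jS\otimes\Sym^{j-1}I^*$. We claim that
\begin{equation}\label{uj}
u_j=\pm\,\mathbf e\wedge y_j/(j-1)! .
\end{equation}
Indeed, $\Phi_2(\mathbf e\wedge y_1)=\pm\db u_0$. We also have $\db\mathbf e=\sum(\phi_a\lrcorner\mathbf e)\wedge\db g_a$ and $\phi_a\lrcorner y_j=0$. Hence for $j\ge2$,
\[
\Phi_{j+1}(\mathbf e\wedge y_j)=(j-1)\sum_a(\phi_a\lrcorner\mathbf e)\wedge\db g_a\wedge y_{j-1}=(j-1)\,\db(\mathbf e\wedge y_{j-1}).
\]
Finally, $\mathbf e\wedge y_j$ is divisible by $e_1\wedge\dots\wedge e_\rho$. It is thus orthogonal to the image of every $e_a^*\lrcorner$, and so to $\im\Phi_{j+2}=\Ker\Phi_{j+1}$. This proves (\ref{uj}) by induction.

Step 2. Since $|\mathbf e|^2=\Delta^{-1}$, (\ref{metric}) and (\ref{uj}) give
\begin{equation}\label{normuj}
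|u_j|^2_{T_j}=\frac{|\Phi|^{2(j-1)}}{(j-1)!}\,|y_j|^2_{T_j}.
\end{equation}
As $y_1=-\beta^*\wedge u_0$, the first inequality follows from lemmas \ref{cs}(ii) and \ref{mixed}(ii).

Let $j\ge2$, and choose the frame of $I$ equal to $(e'_a)$ at the point considered. There $\db g_a=-\sigma_a^{-1}\beta^*e_a$ by (\ref{gauss}), so
\[
y_j=b\wedge y_{j-1}=\pm\sum_a\sigma_a^{-1}x_a\,\hat\beta_a^*\wedge y_{j-1}.
\]
The form $y_{j-1}$ has type $(n,k+j-1)$. Put $m=n-k-j+1$, so that $\min\{m,s-j+1\}=q-j+1$. Lemma \ref{cs}(ii) gives $R_{\hat\beta_a}\le_m(q-j+1)\eps_j^{-1}\theta_j$. By (\ref{fock}) and lemma \ref{mixed}(ii),
\[
|y_j|^2_{T_j}\le(j-1)\sum_a\sigma_a^{-2}|\hat\beta_a^*\wedge y_{j-1}|^2_{T_j}\le(j-1)\,|\Phi^+|^2\,\frac{q-j+1}{\eps_j}\,|y_{j-1}|^2_{T_{j-1}} .
\]
Substituting this in (\ref{normuj}) proves the second inequality.
\end{proof}

We can now prove the main result. The conventions of sections 1 and 4 remain in force.

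\begin{theorem}\label{main}
Let $\Phi:E\to E'$ have generic rank $\rho<r$, and let $q=\min\{n-k,r-\rho\}$. Let $\gamma$ be a smooth closed real $(1,1)$-form and $\eps$ a positive measurable function on $X$. Assume that

1. $\Theta(E)\ge_{n-k}0$;

2. $\Theta(E')\le_1\gamma$;

3. $\Theta(L)\ge(1+\eps)(\rho\gamma+\ddb\log\Delta)+(q-1)(\gamma+\ddb\log|\Phi|^2)$.

\noindent Then for every $\db$-closed $(n,k)$-form $f$ with values in $L\otimes\im\Phi$ almost everywhere, there is a solution of $\Phi h=f$ with
\[
\int|h|^2dV_\omega\le\int W\,|\Phi^+f|^2dV_\omega,\qquad
W=1+\sum_{j=1}^q\kappa^{j-1}\prod_{l=1}^j\frac{q-l+1}{\eps+(q-l)/\kappa},
\]
provided the right side is finite. Here $\kappa=|\Phi|^2|\Phi^+|^2$. One always has $W\le C(q,\eps)\,\kappa^{q-1}$, and $W=1+q/\eps$ if $\rho=1$ or $q=1$.
\end{theorem}

\begin{proof}
The forms $\theta_j=\Theta(L)-\gamma_\rho-(j-1)\gamma_1$, $1\le j\le q$, are smooth and closed. Condition 3 and lemma \ref{gamma} give
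\[
\theta_j\ge\eps\gamma_\rho+(q-j)\gamma_1\ge\big(\eps+(q-j)/\kappa\big)\,\vartheta .
\]
By lemma \ref{metrics}, the untwisted case of theorem \ref{general} applies. By lemma \ref{forms},
\[
\sum_{j=0}^q|u_j|^2_{T_j}\le W|\Phi^+f|^2dV_\omega .
\]

The bound on $W$ follows from $\kappa\ge1$, and the case $q=1$ is clear. If $\rho=1$, then $\kappa=1$, and $W=W_q$ satisfies $W_0=1$ and $W_q=1+\frac q{\eps+q-1}W_{q-1}$. Hence $W_q=1+q/\eps$.
\end{proof}

When $E'$ is Griffiths seminegative, as in \cite[Corollary 4.4]{J11a}, one may take $\gamma=0$. When $M$ is compact and the metric of $E'$ is smooth, a large multiple of $\omega$ always satisfies condition 2.

\begin{corollary}\label{domain}
Let $\Omega\subseteq\C^n$ be a pseudoconvex domain, $\psi$ a plurisubharmonic function and $\eps>0$ a constant. Let $\Phi$ be a holomorphic matrix with $r$ columns and generic rank $\rho$, $1\le\rho<r$, and put $q=\min\{n,r-\rho\}$. Suppose that $f$ is holomorphic, lies in $\im\Phi$ almost everywhere, and makes the right side of (\ref{intro}) finite. Then $\Phi h=f$ has a holomorphic solution satisfying (\ref{intro}).
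\end{corollary}

\begin{proof}
Suppose first that $\psi$ is smooth. Apply theorem \ref{main} with $k=0$, $\gamma=0$, flat $E$ and $E'$, and the metric $|\Phi|^{-2(q-1)}\Delta^{-1-\eps}e^{-\psi}$ on the trivial bundle $L$. Since $\kappa|\Phi|^{-2}=|\wedge^{\rho-1}\Phi|^2/\Delta$, this gives (\ref{intro}).

In general, exhaust $\Omega$ by pseudoconvex domains $\Omega_\nu\Subset\Omega$, and take smooth plurisubharmonic functions $\psi_\nu$ on $\Omega_\nu$ decreasing to $\psi$. The weighted integrals of the resulting solutions $h_\nu$ are bounded by the right side of (\ref{intro}). Their weights are locally bounded below, uniformly in $\nu$. Montel's theorem and Fatou's lemma finish the proof.
\end{proof}

\section{The Optimal Exponents}

We begin with the examples that limit any division theorem of this type.

\begin{lemma}\label{example}
Let $p\ge1$ and $1\le d_1\le\dots\le d_\rho$ be integers, and put $D=\sum d_a+(p-1)d_\rho$. There are a polynomial $\rho\times(\rho+p)$ matrix $\Phi$ on $\C^{p+1}$, surjective outside $0$, and a polynomial vector $f\notin\Phi(\mathcal O_0^{\rho+p})$, such that near $0$
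\[
\sigma_a\asymp|z|^{d_a},\qquad|\Phi^+f|\le C|z|^{D-p-1}.
\]
\end{lemma}

\begin{proof}
Let row $a$ have the entries $z_0^{d_a},\dots,z_p^{d_a}$ in columns $a,\dots,a+p$, and zeros elsewhere. If $z_l$ is the first nonzero coordinate of $z$, then columns $l+1,\dots,l+\rho$ form an invertible triangular matrix. So $\Phi$ is surjective outside $0$. The estimate for $\sigma_a$ follows from
\begin{equation}\label{hom}
\Phi(z)=\mathrm{diag}(|z|^{d_a})\,\Phi(z/|z|).
\end{equation}

Let $P=\C[z_0,\dots,z_p]$, and view $\Phi$ as a graded map $P^{\rho+p}\to F=\bigoplus P(d_a)$. Its cokernel has finite length, so its Hilbert series $H(t)$ is a Laurent polynomial. The ideal of maximal minors has the largest possible grade, $p+1$. In this case the Buchsbaum--Rim complex is a free resolution of the cokernel (\cite[Theorem A2.10]{E95}).

After $F$ and $P^{\rho+p}$, the terms of this resolution are $\wedge^{\rho+j}P^{\rho+p}\otimes\Sym^{j-1}F^*\otimes\det F^*$, $1\le j\le p$. The largest degree of a generator is $D$, and it occurs only for $j=p$. Therefore $(1-t)^{p+1}H(t)$ has degree $D$, and the cokernel is nonzero in degree $D-p-1$.

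Choose $f$ representing a nonzero class of that degree. Its components $f_a$ are homogeneous of degree $D-p-1+d_a$, so (\ref{hom}) gives the bound for $|\Phi^+f|$. If $\Phi h=f$ had a holomorphic solution near $0$, the homogeneous part of $h$ of degree $D-p-1$ would be a polynomial solution. This contradicts the choice of $f$.
\end{proof}

\begin{theorem}\label{optimal}
Let $n\ge2$, $r>\rho\ge1$ and $q_0=\min\{n-1,r-\rho\}$. For real numbers $a_1,\dots,a_\rho$ the following are equivalent.

1. For every pseudoconvex domain $\Omega\subseteq\C^n$ and every holomorphic matrix $\Phi$ on $\Omega$ with $r$ columns and generic rank $\rho$, the equation $\Phi h=f$ has a holomorphic solution whenever $f$ is holomorphic, lies in $\im\Phi$ almost everywhere, and
\[
|\Phi^+f|^2\,\sigma_1^{-2a_1}\cdots\sigma_\rho^{-2a_\rho}\in L^1_{\rm loc}(\Omega).
\]

2. $a_j+\dots+a_\rho\ge\rho-j+q_0$ for $1\le j\le\rho$.
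\end{theorem}

\begin{proof}
Step 1. Suppose that 2 fails for some $j$. Apply lemma \ref{example} with $p=q_0$, $d_l=1$ for $l<j$, and $d_l=d$ for $l\ge j$. For large $d$ we have $\sum a_ld_l<D$. The function in 1 is then $O(|z|^{-2c})$ for some $c<p+1$, so it is locally integrable on $\C^{p+1}$. After adding $n-p-1$ dummy variables and $r-\rho-p$ zero columns, we see that 1 fails.

Step 2. Assume 2. By Cartan's theorem B, it suffices to solve the equation near each point $z_0$. After scaling we may suppose that $\sigma_1\le\sigma_0:=1$ there. Since
\[
\prod_j\sigma_j^{-a_j}=\prod_j(\sigma_{j-1}/\sigma_j)^{a_j+\dots+a_\rho},
\]
it is enough to treat $(a_1,\dots,a_\rho)=(1,\dots,1,q_0)$.

Step 3. We reduce to the case $r-\rho\le n-1$, as is done for ideals in \cite{BS74}. Suppose $r-\rho\ge n$. The map $z\mapsto S_z$ into the Grassmannian is meromorphic, and the closure of its graph is irreducible of dimension $n$. The fibre $\Gamma$ of this closure over $z_0$ is therefore a projective variety of dimension at most $n-1$.

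For a fixed $S'\in\Gamma$, the linear maps $A:\C^{\rho+n-1}\to\C^r$ with $\im A+S'\ne\C^r$ form a subvariety of codimension $n$. Hence some $A$ satisfies $\im A+S'=\C^r$ for all $S'\in\Gamma$. By compactness there is $c>0$ such that $|A^*y|\ge c|y|$ for all $y\in S_z^\perp$ and all points $z$ of rank $\rho$ near $z_0$. Thus
\[
c^2\,\Phi\Phi^*\le(\Phi A)(\Phi A)^*\le\|A\|^2\,\Phi\Phi^* .
\]
It follows that $\Phi A$ and $\Phi$ have the same pointwise image and comparable singular values, and that $|(\Phi A)^+f|\asymp|\Phi^+f|$. So we may replace $\Phi$ by $\Phi A$.

Step 4. Now $q_0=\min\{n,r-\rho\}=q$. We have $\sigma_\rho^{-1}\asymp|\Phi^+|$ and $|\Phi^+f|^2=|f\wedge(\wedge^{\rho-1}\Phi)|^2/\Delta$. The hypothesis therefore says that
\[
|f\wedge(\wedge^{\rho-1}\Phi)|^2\,|\wedge^{\rho-1}\Phi|^{2(q-1)}\,\Delta^{-q-1}\,dV
\]
has locally finite mass. We may assume $f\not\equiv0$. Each of the three factors is a power of a sum of squared moduli of holomorphic functions. On a common log resolution, this measure and $\Delta$ become locally monomial, up to positive smooth factors. Integrability of a monomial is an open condition on its exponents, and the resolution is proper. So on a small ball around $z_0$, the mass stays finite after multiplication by $\Delta^{-\eps}$ for some $\eps>0$. Corollary \ref{domain} on this ball, with $\psi=0$, gives the solution.
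\end{proof}

Bounded functions are locally integrable. We therefore obtain a Brian\c con--Skoda theorem for modules, which improves \cite[Theorem 1.4]{A06a} whenever $\rho\ge2$ and $q_0\ge2$, and does not need generic surjectivity.

\begin{corollary}
With $n,r,\rho,q_0$ as above, let $\Phi$ and $f$ be holomorphic near $0\in\C^n$. Suppose that almost everywhere $f\in\im\Phi$ and
\[
|\Phi^+f|\le C\,\sigma_1\cdots\sigma_{\rho-1}\,\sigma_\rho^{\,q_0}.
\]
Then $f\in\Phi(\mathcal O_0^r)$.
\end{corollary}

\noindent\textbf{Remark.} Condition 3 of theorem \ref{main} with $\eps=0$ does not imply solvability, for any $\rho$ and $q$. Take lemma \ref{example} with $p=q$ and all $d_a=1$. It gives a surjection $\mathcal O^{\rho+q}\to\mathcal O(1)^\rho$ on $\mathbb P^q$. Let $\gamma$ be the Fubini--Study curvature of $\mathcal O(1)$. The bundle $L=\mathcal O(\rho+q-1)$ has a smooth metric with curvature exactly $\gamma_\rho+(q-1)\gamma_1$. Since $K_{\mathbb P^q}\otimes L=\mathcal O(D-q-1)$, the vector $f$ of the lemma is a holomorphic top-degree form with values in $L\otimes E'$ that has no holomorphic lift.

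\end{document}
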